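\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\I}{\mathrm{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\diag}{diag}

\title{Weighted minors, projective modules\\ and generalized inverses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Diaz-Toca, Gonzalez-Vega, Lombardi and Quitt\'e proved that, over a commutative
ring with an ideal membership test, polynomially many operations suffice to
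decide whether a matrix has a generalized inverse and to compute one. This also
decides whether a finitely presented module is projective. We give a short proof
of their theorem, based on the Cayley--Hamilton theorem and one elementary lemma
on minors. For an $m\times n$ matrix, with $p=\min(m,n)$ and $q=\max(m,n)$, the
algorithm uses $\cO(p^6q^2)$ arithmetic operations, $mn+2$ membership tests in
ideals with $mn+1$ generators, and $mn$ zero tests.
\end{abstract}

\section{Introduction}

Throughout, $R$ is a commutative ring with unit. It may have nilpotents and
nontrivial idempotents, and it need not be Noetherian or coherent.

We measure cost as in \cite{DGLQ}. An addition, subtraction or multiplication in
$R$ is one \emph{arithmetic operation}. The ring is \emph{strongly discrete} if
it comes with a test for ``$x\in\gen{x_1,\dots,x_\ell}$?'' which, when the answer
is yes, writes $x$ as a linear combination of the $x_i$. It is
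\emph{$\cO(\ell^s)$-strongly discrete} if this test takes $\cO(\ell^s)$ elementary
operations, which are counted separately. A zero test then has bounded cost.

A matrix $A\in R^{m\times n}$ is \emph{locally simple} if $AXA=A$ for some
$X\in R^{n\times m}$. Equivalently, $\Img A$ is a direct summand of $R^m$, or
again $\Coker A$ is projective. Given $X$, the matrix $G=XAX$ is a
\emph{generalized inverse} of $A$, that is, $AGA=A$ and $GAG=G$. Moreover $AX$,
$\I_n-XA$ and $\I_m-AX$ are projections onto $\Img A$, onto $\Ker A$ and onto a
copy of $\Coker A$.

General references are \cite{BIG,Bha} for generalized inverses and \cite{LQ} for
the constructive theory of projective modules.

\medskip
Our purpose is to prove the main theorem of \cite{DGLQ} (Theorem 6.8 in the arXiv
version, whose numbering we use) in the following form.

\medskip\noindent
{\bf Theorem \ref{main}.}
{\it Over a strongly discrete ring one can decide whether $A\in R^{m\times n}$ is
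locally simple and, if it is, compute a generalized inverse of $A$ and projection
matrices onto its kernel and its image. Put $p=\min(m,n)$ and $q=\max(m,n)$. If the
ring is $\cO(\ell^s)$-strongly discrete, this takes $\cO(p^6q^2)$ arithmetic
operations and $\cO((pq)^{s+1})$ other elementary operations.}

\medskip
Since $(pq)^{s+1}\le pq^{2s+1}$, these bounds imply those of
\cite[Theorem 6.8]{DGLQ}, which are $\cO(p^6q^2+pq^4)$ and $\cO(p^4q+pq^{2s+1})$.

The proof in \cite{DGLQ} goes through generalized Cramer identities obtained from
gradients, the theory of crossed maps between projective modules, the Nagata ring
$R(t)$, Mulmuley's theorem over fields and the formal Nullstellensatz. For
nonconstant rank it also uses the determinant trick for idempotent ideals and a
result on products of locally principal ideals. We keep the Gram polynomials of
that paper, but need none of these tools. Locally, $A$ has a rank factorization.
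With it, the formula for the inverse is just Cayley--Hamilton, and the rest follows
from Lemma~\ref{key}. Section~\ref{earlier} says where each ingredient comes from.

\medskip
Besides the Cramer, Binet--Cauchy and Cayley--Hamilton identities, we use three
textbook facts. Elements $y_1,\dots,y_h$ are \emph{comaximal} if
$\gen{y_1,\dots,y_h}=R$.
\begin{itemize}
\item[(F1)] If $M$ is a direct summand of $R^m$, there are comaximal elements $y_i$
such that each $M[1/y_i]$ is free over $R[1/y_i]$, of rank at most $m$
\cite[V-6.1]{LQ}.
\item[(F2)] For comaximal $y_i$, an equality holds over $R$ if it holds over every
$R[1/y_i]$, and a linear system is solvable over $R$ if it is solvable over every
$R[1/y_i]$ \cite[II-2.3]{LQ}.
\item[(F3)] Over any commutative ring, Berkowitz's algorithm computes the
characteristic polynomial of an $m\times m$ matrix in $\cO(m^4)$ arithmetic
operations \cite{Ber,AL}.
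\end{itemize}

\section{Gram polynomials and identities between minors}

\subsection{The weight of a minor}

Fix $A\in R^{m\times n}$ and put $N=mn$. Give row $i$ the weight $i$ and column $j$
the weight $n-j$. For a set $\alpha$ of $k$ rows and a set $\beta$ of $k$ columns,
let $\mu_{\alpha,\beta}$ be the corresponding minor of $A$. Its \emph{weight}
$w(\alpha,\beta)$ is the sum of the weights of its rows and columns. The empty minor
equals $1$ and has weight $0$. Taking the heaviest rows and columns shows that
\[
0\le w(\alpha,\beta)\le k(m+n-k)=N-(m-k)(n-k)\le N .
\]

\begin{definition}
Let $t$ be an indeterminate and
\[
C=\diag(t^{n-1},\dots,t,1)\;A^{\mathsf T}\,\diag(t,t^2,\dots,t^m).
\]
The \emph{Gram polynomials} $g_0,\dots,g_m\in R[t]$ and the matrices
$K_0,\dots,K_m\in R[t]^{m\times m}$ are given by
\[
\det(\I_m+zAC)=\sum_{k=0}^m g_kz^k,\qquad K_0=0,\qquad K_{k+1}=g_k\I_m-ACK_k .
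\]
We write $g_{k,d}$ for the coefficient of $t^d$ in $g_k$.
\end{definition}

The Binet--Cauchy formula, applied to the principal minors of $AC$, gives
\begin{equation}\label{gram}
g_{k,d}=\sum_{|\alpha|=|\beta|=k,\;\;w(\alpha,\beta)=d}\mu_{\alpha,\beta}^2 .
\end{equation}
In particular $\deg g_k\le N$.

\subsection{When the image is a free direct summand}\label{free}

In this subsection $\Img A$ is a direct summand of $R^m$ and is free of rank
$r\le m$. Let the columns of $P\in R^{m\times r}$ be a basis of it, and write
$A=PQ$. The columns of $Q$ generate $R^r$. So do the rows of $P$, because $P$ has a
left inverse. The minors of order $r$ factor as
$\mu_{\alpha,\beta}=P_\alpha Q_\beta$, where $P_\alpha$ is the maximal minor of $P$ on
the rows $\alpha$ and $Q_\beta$ that of $Q$ on the columns $\beta$.

\begin{lemma}\label{key}
Let $J_d$ be the ideal generated by the minors of $A$ of order $r$ and weight at
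least~$d$. Then $J_0=R$, $J_{N+1}=0$, and for every $d\ge0$:
\begin{enumerate}
\item[\rm(a)] $g_{k,d}\in J_{d+1}$ for all $k<r$;
\item[\rm(b)] $J_d^{\,3}\subseteq\gen{g_{r,d}}+J_{d+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
No weight exceeds $N$, so $J_{N+1}=0$. Let $v_1,\dots,v_n$ be the columns of $Q$.

(a) A minor of $Q$ of order $k\le r$ on the columns $\beta$ is, up to sign, the
determinant of the $v_j$ ($j\in\beta$) together with $r-k$ standard basis vectors of
$R^r$. Expressing the latter in terms of $v_1,\dots,v_n$, we see that this minor is a
linear combination of the $Q_{\beta'}$ with $\beta'\supseteq\beta$. The same holds
for $P$ and its rows. By Binet--Cauchy, each minor $\mu_{\alpha,\beta}$ of order $k$
is therefore a linear combination of the minors
$P_{\alpha'}Q_{\beta'}=\mu_{\alpha',\beta'}$ of order $r$ with
$\alpha'\supseteq\alpha$ and $\beta'\supseteq\beta$. For $k=0$ this gives $J_0=R$.
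For $k<r$ we have $w(\alpha',\beta')>w(\alpha,\beta)$, since rows have positive
weight, and (a) follows from \eqref{gram}.

(b) Let $(\alpha,\beta)\ne(\alpha',\beta')$ both have order $r$ and weight $d$. We
claim that $\mu_{\alpha,\beta}\,\mu_{\alpha',\beta'}\in J_{d+1}$. Suppose
$\beta\ne\beta'$; otherwise argue in the same way with the rows of $P$. Let $j$ be
the heaviest column lying in exactly one of $\beta$, $\beta'$. Exchanging the two
pairs if necessary, assume $j\in\beta'$. Cramer's rule gives
$Q_\beta\,v_j=\sum_{i\in\beta}\pm Q_{\beta-i+j}\,v_i$, where $\beta-i+j$ is $\beta$
with $i$ replaced by $j$. Substituting this vector for $v_j$ in the determinant
$Q_{\beta'}$, we get
\[
Q_\beta\,Q_{\beta'}=\sum_{i\in\beta\setminus\beta'}\pm\,Q_{\beta-i+j}\,Q_{\beta'-j+i}.
\]
Each $i$ in this sum is strictly lighter than $j$, so
$P_\alpha Q_{\beta-i+j}\in J_{d+1}$. Multiplying by $P_\alpha P_{\alpha'}$ proves
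the claim.

Hence, modulo $J_{d+1}$, the ideal $J_d^{\,3}$ is generated by the cubes of the
minors $\mu$ of order $r$ and weight $d$, and $\mu^3\equiv\mu\,g_{r,d}$ by
\eqref{gram}.
\end{proof}

A polynomial is \emph{primitive} if its coefficients are comaximal.

\begin{proposition}\label{CH}
We have $g_k=0$ for $k>r$, the polynomial $g_r$ is primitive, and
\[
A\,(CK_r)\,A=g_r\,A .
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{key}(b) and descending induction on $d$, every $J_d$ lies in the
radical of $\gen{g_{r,0},\dots,g_{r,N}}$. As $J_0=R$, the polynomial $g_r$ is
primitive.

Let $T=QCP$, a matrix of size $r\times r$. Then
$\det(\I_m+zPQC)=\det(\I_r+zT)$. So $g_k=0$ for $k>r$, and the Cayley--Hamilton
theorem for $T$ reads $g_r\I_r=\sum_{i=1}^r(-1)^{i-1}g_{r-i}T^i$. Since
$(AC)^iA=PT^iQ$, we obtain
\[
ACK_rA=\sum_{i=1}^r(-1)^{i-1}g_{r-i}\,(AC)^iA=P\,(g_r\I_r)\,Q=g_rA .\qedhere
\]
\end{proof}

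\section{Computing a generalized inverse}

For $\lambda=(\lambda_0,\dots,\lambda_N)\in R^{N+1}$ and $f=\sum_d f_dt^d\in R[t]$,
put $\lambda(f)=\sum_{d=0}^N\lambda_df_d$. We apply this linear form to matrices
entry by entry. Given $f$ and $x\in R$, solving $\lambda(f)=x$ for $\lambda$ is one
membership test with $N+1$ generators. By linearity,
\begin{equation}\label{descent}
ABA=gA\ \text{ and }\ \lambda(g)=1\qquad\Longrightarrow\qquad A\,\lambda(B)\,A=A .
\end{equation}

\subsection{The algorithm}

If $A$ is locally simple of known constant rank $r$, it is enough to apply
\eqref{descent} to $g=g_r$ and $B=CK_r$. In general the rank varies from one
localization to another. Step 2 below finds elements $e_k$ equal to $1$ where the
rank is $k$ and to $0$ elsewhere.

Whenever an equation in $\lambda$ has no solution, the algorithm stops and answers
``no''.

\begin{enumerate}
\item Compute the $g_k$ and the $K_k$.

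\item Set $u_0=\dots=u_m=1$. For $d=N,N-1,\dots,0$, put $E=6^{N-d}$ and
\[
x_k=(g_{k,d})^E\,u_{k+1}\cdots u_m\qquad(0\le k\le m),
\]
solve
\begin{equation}\label{test}
\lambda\Bigl(\sum_k x_kg_k\Bigr)=\sum_k x_k ,
\end{equation}
and replace every $u_k$ by $u_k\,(1-\lambda(g_k))$. After the last pass, put
$e_k=(1-u_k)\,u_{k+1}\cdots u_m$.

\item Put $g=\sum_k e_kg_k$ and $B=C\sum_k e_kK_k$. Solve $\lambda(g)=1$ and put
$X=\lambda(B)$.

\item If $AXA\ne A$, answer ``no''. Otherwise answer ``yes'' and return $XAX$, $AX$
and $\I_n-XA$.
\end{enumerate}

\begin{proposition}\label{correct}
Whichever solutions the membership tests return, the algorithm answers ``yes'' if
and only if $A$ is locally simple.
\end{proposition}

\begin{proof}
An answer ``yes'' is justified by step 4. Conversely, let $A$ be locally simple. By
(F1), Section~\ref{free} applies over finitely many rings $R[1/y_i]$ with the $y_i$
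comaximal. By (F2), it suffices to check over each of these rings that the successive
equations in $\lambda$ are solvable and that $AXA=A$. So we follow the image of the
computation in one of them, where the rank is $r$, say.

For $k>r$ we have $g_k=0$, so $x_k=0$ and $u_k=1$ throughout. We show that at the
start of pass $d$ of step 2,
\begin{equation}\label{inv}
u_r\,J_{d+1}^{\,E}=0\qquad(E=6^{N-d}).
\end{equation}
This is true for $d=N$ because $J_{N+1}=0$. Assume it at pass $d$. For $k<r$, the
element $x_k$ is a multiple of $u_r(g_{k,d})^E$, which is zero by
Lemma~\ref{key}(a) and \eqref{inv}. Thus \eqref{test} reduces to
\[
(g_{r,d})^E\,\bigl(1-\lambda(g_r)\bigr)=0 .
\]
This equation is solvable because $g_r$ is primitive. For any solution, the new
$u_r$ annihilates both $(g_{r,d})^E$ and $J_{d+1}^{\,E}$. By Lemma~\ref{key}(b) it
annihilates
\[
J_d^{\,6E}\subseteq\bigl(\gen{g_{r,d}}+J_{d+1}\bigr)^{2E}
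\subseteq\gen{(g_{r,d})^E}+J_{d+1}^{\,E},
\]
which completes the induction.

After the last pass $u_r$ annihilates a power of $J_0=\gen1$, so $u_r=0$. Hence
$e_r=1$ and $e_k=0$ for $k\ne r$, so that $g=g_r$ and $B=CK_r$. By
Proposition~\ref{CH}, the equation $\lambda(g)=1$ is solvable and $ABA=gA$. Now
\eqref{descent} gives $AXA=A$.
\end{proof}

\subsection{Complexity}

If $m>n$, we run steps 1--3 on $A^{\mathsf T}$ and transpose $X$. So assume $m=p$ and
$n=q$. The $g_k$ have degree at most $N$ and $\lambda$ ignores higher terms, so we
compute all polynomials modulo $t^{N+1}$. With schoolbook multiplication, the
arithmetic costs of the four steps are as follows.

\begin{enumerate}
\item The entries of $C$ are monomials, so forming $AC$ costs $\cO(p^2qN)$. By (F3)
the $g_k$ take $\cO(p^4)$ operations on polynomials, and so do the $p$ matrix
products giving the $K_k$. Each such operation costs $\cO(N^2)$. The total is
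$\cO(p^4N^2)=\cO(p^6q^2)$.

\item By repeated squaring, each power $(g_{k,d})^E$ costs $\cO(N)$. One pass
therefore costs $\cO(pN)$, and the $N+1$ passes cost $\cO(p^3q^2)$.

\item Forming $g$ and $\sum_k e_kK_k$ costs $\cO(p^3N)$, multiplying by $C$ costs
$\cO(p^2qN)$, and applying $\lambda$ costs $\cO(pqN)$. The total is $\cO(p^3q^2)$.

\item The products $AX$, $(AX)A$, $X(AX)$ and $XA$ cost $\cO(pq^2)$.
\end{enumerate}

Steps 2 and 3 make at most $N+2$ membership tests, each with $N+1$ generators, and
step 4 makes $N$ zero tests. Over an $\cO(\ell^s)$-strongly discrete ring these take
$\cO(N^{s+1})$ elementary operations. With Proposition~\ref{correct}, this proves the
announced result.

\begin{theorem}\label{main}
Over a strongly discrete ring one can decide whether $A\in R^{m\times n}$ is
locally simple and, if it is, compute a generalized inverse of $A$ and projection
matrices onto its kernel and its image. Put $p=\min(m,n)$ and $q=\max(m,n)$. If the
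ring is $\cO(\ell^s)$-strongly discrete, this takes $\cO(p^6q^2)$ arithmetic
operations and $\cO((pq)^{s+1})$ other elementary operations.
\end{theorem}

\begin{remark}
As in \cite{DGLQ}, we count operations and ignore the size of ring elements. The large
exponents $E$ serve only to let one test handle all ranks at once, and they can be
avoided at the price of $m+1$ times as many tests. In step 2, for $k=m,\dots,0$ and
for each $d$, solve $g_{k,d}\,u_{k+1}\cdots u_m\,(1-\lambda(g_k))=0$ and multiply
$u_k$ by $1-\lambda(g_k)$. Where the rank is $r$, the equations with $k>r$ are
trivial. Those with $k=r$ are solvable and lead to $u_rg_r=0$, hence to $u_r=0$. The
remaining ones are then trivial too.
\end{remark}

\section{Crossed maps and earlier work}

\subsection{Crossed linear maps}

The structure theorem that precedes the main theorem in \cite{DGLQ} was not needed
above, and its three main equivalences now follow quickly. Let $R(t)$ be the
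localization of $R[t]$ at the primitive polynomials, and let $A^\circ=t^{-n}C$. The
matrices $A$ and $A^\circ$ are \emph{crossed} over $R(t)$ if
$R(t)^m=\Img A\oplus\Ker A^\circ$ and $R(t)^n=\Ker A\oplus\Img A^\circ$.

\begin{theorem}[{cf.\ \cite[Theorem 6.7]{DGLQ}}]
For $A\in R^{m\times n}$, each of these conditions implies the other two:
\begin{enumerate}
\item $A$ is locally simple over $R$;
\item $A$ and $A^\circ$ are crossed over $R(t)$;
\item $A$ is locally simple over $R(t)$.
\end{enumerate}
\end{theorem}

\begin{proof}
$1\Rightarrow2$. Take the $y_i$ and the primitive polynomial $g$ from the proof of
Proposition~\ref{correct}. It suffices to check the two decompositions over each
$R(t)[1/y_i]$, where $t$ and $g_r=g$ are units. There $A=PQ$ and $C=Q'P'$, with
$Q'=\diag(t^{n-1},\dots,1)\,Q^{\mathsf T}$ and
$P'=P^{\mathsf T}\diag(t,\dots,t^m)$. As $g_r=\det(QCP)=\det(QQ')\det(P'P)$, both
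$QQ'$ and $P'P$ are invertible. So $\Img A=\Img P$ is a complement of
$\Ker C=\Ker P'$, and $\Img C=\Img Q'$ is a complement of $\Ker A=\Ker Q$.

$2\Rightarrow3$. The image of $A$ is a direct summand.

$3\Rightarrow1$. Clearing denominators gives $ABA=gA$ over $R[t]$, for some matrix
$B$ and some primitive $g$. Apply an $R$-linear form on $R[t]$ that sends $g$ to $1$.
\end{proof}

\subsection{Where the ingredients come from}\label{earlier}

The closest earlier work is \cite{DGLQ} itself. Up to powers of $t$, the matrix $C$,
the polynomials $g_k$ and the matrices $CK_k$ are theirs. So are the statement of
Proposition~\ref{CH} (see their Theorem 6.5), the descent \eqref{descent} and the
estimate $\cO(p^6q^2)$ for step 1. Scaling by powers of $t$ is Mulmuley's idea
\cite{Mul}, developed for generalized inverses over fields in \cite{DGL}. For complex
matrices, the Cayley--Hamilton formula for a generalized inverse is due to Decell
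\cite{Dec}, and rank factorization is a classical tool \cite{BIG}.

The exchange identity in the proof of Lemma~\ref{key}(b) is a Pl\"ucker relation. The
way it is used adapts, to sums of squares, the argument by which determinantal ideals
are generated up to radical by sums of minors of equal weight; see
\cite[Section 5]{BV} and \cite{BS}. Multiplying the factors $1-\lambda(g_k)$ together
is the usual way of finding the idempotent generator of a finitely generated pure
ideal.

What we add is the use of Lemma~\ref{key} in this problem. It proves directly over
$R$ that $g_r$ is primitive, and it allows the single loop of step 2 to find all the
idempotents $e_k$ with one membership test per weight.

\tableofcontents

\end{document}
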